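\documentclass[12pt]{article}
\usepackage[a4paper,text={170mm,250mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\mean}{\mathsf m}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\lest}{\leq_{\mathrm{st}}}
\newcommand{\gest}{\geq_{\mathrm{st}}}
\newcommand{\lst}{<_{\mathrm{st}}}

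\begin{document}

\title{Global Dynamics of Granular Media Equations\\ via the Self-Consistency Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Qu, Yao and Zhi on one-dimensional granular media equations with quadratic attraction and multiplicative noise. These theorems count and order the invariant measures, join them by monotone connecting orbits, and exhibit Wasserstein balls and unbounded open sets in their basins of attraction. Our proof compares the equation with the ordinary diffusion obtained by freezing the mean. If $\Phi$ is the scalar self-consistency map, the comparison shows that the upper limit $q$ of the mean along any family of solutions satisfies $q\leq\Phi(q)$. Every attraction statement can then be read from the sign of $\Phi(m)-m$. The argument needs neither attractor theory nor the ergodic theory of time-inhomogeneous diffusions.

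\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60H10; secondary 37C65, 60E15
\end{abstract}

\tableofcontents

\section{Introduction}

The granular media equation with confining potential $V$ and interaction potential $\frac\theta2x^2$ is the McKean-Vlasov SDE
\begin{equation}\label{eq:mv}
\dd X_t=-V'(X_t)\dd t-\theta\big(X_t-\bE X_t\big)\dd t+\sigma(X_t)\dd B_t,
\end{equation}
where $B$ is a real Brownian motion. We write $P_t^*\mu$ for the law of $X_t$ when $X_0$ has law $\mu$.

If $V$ has several wells and the noise is weak, then $P_t^*$ has several invariant measures. This was shown by Dawson \cite{Dawson} and Tugaut \cite{Tugaut14} for two wells, and by Alecio \cite{Alecio} for many. For additive noise, the long-time behaviour has been studied through the free energy by Tugaut \cite{Tugaut13}, Bashiri \cite{Bashiri} and Monmarch\'e-Reygner \cite{MR}. Cormier \cite{Cormier} and Fan-Zhang \cite{FZ} obtain local convergence by linearization.

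Liu-Qu-Yao-Zhi \cite{LQYZ} used the stochastic order to construct ordered invariant measures and connecting orbits, allowing multiplicative noise. On this basis, Qu-Yao-Zhi \cite{QYZ} proved the theorem below. The notation and Assumption \ref{asp} are given after this introduction.

\begin{theorem}\label{thm:main}
Let $V$ be as in Assumption \ref{asp}, and let $V'$ have finitely many zeros, all simple. Their number is odd, and we label them $a_1<b_1<a_2<\dots<b_{n-1}<a_n$. Fix any $r>0$ smaller than every gap between consecutive zeros. There are $\theta_0,\sigma_0>0$, depending only on $V$ and $r$, such that the following holds whenever Assumption \ref{asp} is satisfied with $\theta\geq\theta_0$ and $\overline\sigma\leq\sigma_0$.
\begin{enumerate}
\item \textnormal{(Invariant Measures)} The invariant measures form a chain $\nu_1\lst\nu_2\lst\dots\lst\nu_{2n-1}$.
\item \textnormal{(Connecting Orbits)} For $1\leq k<n$, a decreasing connecting orbit runs from $\nu_{2k}$ to $\nu_{2k-1}$, and an increasing one runs from $\nu_{2k}$ to $\nu_{2k+1}$.
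\item \textnormal{(Attracted Balls)} For $1\leq k\leq n$, the ball $B(\delta_{a_k},r)$ contains $\nu_{2k-1}$, and
\[
\lim_{t\to\infty}\ \sup_{\mu\in B(\delta_{a_k},r)}\WW_2(P_t^*\mu,\nu_{2k-1})=0.
\]
\item \textnormal{(Attracted Unbounded Sets)} The measure $\nu_1$ attracts the set of all laws lying below some element of $B(\delta_{a_1},r)$, and this set contains $B(\delta_a,r)$ for every $a\leq a_1$. The measure $\nu_{2n-1}$ attracts the set of all laws lying above some element of $B(\delta_{a_n},r)$, and this set contains $B(\delta_a,r)$ for every $a\geq a_n$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{QYZ}, with two small gains: the radius is prescribed, and the convergence in (iv) is uniform. The proof in \cite{QYZ} takes the connecting orbits from \cite{LQYZ}, where they come from an extension of the Dancer-Hess theorem to a space of signed measures. It then follows these orbits backward, using an ergodic theorem for time-inhomogeneous SDEs, in order to bound the limit set of each ball. Structure theorems for global and local attractors of order-preserving semiflows complete the argument.

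The purpose of this paper is to replace these steps by one scalar inequality. Freezing the mean in \eqref{eq:mv} at a number $m$ gives the ordinary SDE
\begin{equation}\label{eq:frozen}
\dd Y_t=-V'(Y_t)\dd t-\theta(Y_t-m)\dd t+\sigma(Y_t)\dd B_t.
\end{equation}
Let $\mu_m$ be its invariant law, and let $\Phi(m)$ be the mean of $\mu_m$. If $\bE X_t\leq m$ for all large $t$, then $X$ is dominated by a solution of \eqref{eq:frozen}, so that $\limsup\bE X_t\leq\Phi(m)$. Hence
\[
q=\limsup_{t\to\infty}\bE X_t\quad\text{satisfies}\quad q\leq\Phi(q),
\]
and the lower limit satisfies the opposite inequality (Proposition \ref{prop:key}). A solution therefore converges as soon as its mean is confined to a closed interval on which the graph of $\Phi$ crosses the diagonal once, from above. Attraction is thus proved without connecting orbits. Those orbits are obtained separately from the observation that the solution started at $\mu_m$ is monotone in time (Proposition \ref{prop:orbit}).

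Several ingredients have earlier sources. The map $\Phi$ is a static characteristic in the sense of monotone input/output systems, and the passage to upper limits is the small-gain argument of that theory; see Angeli-Sontag \cite{AS03,AS04} and Enciso-Sontag \cite{ES}. Extracting an entire orbit from shifted monotone orbits goes back to Dancer-Hess \cite{DH}. The use of the stochastic order and of coming down from infinity follows \cite{LQYZ,QYZ}. The bound on the number of invariant measures is \cite[Proposition 4.3]{QYZ}, and we prove it in essentially the same way, by Laguerre's method for the rule of signs \cite{Laguerre}. No result of \cite{LQYZ,QYZ} is assumed. Apart from standard stochastic calculus, we use only the three facts listed in Section \ref{sec:prelim}.

Section \ref{sec:results} states the two general theorems behind Theorem \ref{thm:main}. Section \ref{sec:comparison} contains the comparison and moment estimates. Section \ref{sec:global} proves the scalar inequality and the global theorem, and Section \ref{sec:local} proves the local theorem and Theorem \ref{thm:main}.

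\subsection*{Notations}

The space $\PP_2=\PP_2(\R)$ of laws with finite second moment carries the Wasserstein distance $\WW_2$, and $B(\mu,r)$ is an open ball in it. We put $\mean(\mu)=\int x\dd\mu$ and $\|\mu\|_p=(\int|x|^p\dd\mu)^{1/p}$. Note that $|\mean(\mu)-\mean(\nu)|\leq\WW_2(\mu,\nu)$.

We write $\mu\lest\nu$ if $\int f\dd\mu\leq\int f\dd\nu$ for all bounded increasing $f$, and $\mu\lst\nu$ if in addition $\mu\neq\nu$. The order interval $[\mu,\nu]$ is $\{\rho\in\PP_2:\mu\lest\rho\lest\nu\}$. The words increasing and decreasing are meant in the weak sense.

\subsection{Assumptions and Main Results}\label{sec:results}

Our standing hypothesis is that of \cite{QYZ}.

\begin{assumption}\label{asp}
We have $V\in C^2(\R)$ and $\theta>0$. There are positive constants $L,\kappa,\alpha,\beta,\delta,\ell,\underline\sigma,\overline\sigma$ such that, for all $x,y\in\R$,
\begin{enumerate}
\item $(x-y)(V'(x)-V'(y))\geq-L|x-y|^2$;
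\item $|V'(x)|\leq L(1+|x|^\kappa)$;
\item $(x-y)(V'(x)-V'(y))\geq\alpha|x-y|^{2+\delta}-\beta$;
\item $|\sigma(x)-\sigma(y)|\leq\ell|x-y|$ and $\underline\sigma^2\leq\sigma^2(x)\leq\overline\sigma^2$.
\end{enumerate}
\end{assumption}

\begin{definition}
A law $\nu\in\PP_2$ is an \emph{invariant measure} if $P_t^*\nu=\nu$ for all $t\geq0$. A \emph{connecting orbit} from one invariant measure $\nu$ to another $\nu'$ is a family $(\rho_t)_{t\in\R}$ in $\PP_2$ with $P_s^*\rho_t=\rho_{t+s}$ for $s\geq0$, which tends to $\nu$ as $t\to-\infty$ and to $\nu'$ as $t\to\infty$. A set $D\subset\PP_2$, or a single law, \emph{attracts} a set $A\subset\PP_2$ if
\[
\lim_{t\to\infty}\ \sup_{\mu\in A}\ \inf_{\rho\in D}\WW_2(P_t^*\mu,\rho)=0.
\]
\end{definition}

The first result contains \cite[Theorem 1.2 and Corollary 1.3]{QYZ}.

\begin{theorem}\label{thm:global}
Let Assumption \ref{asp} hold.
\begin{enumerate}
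\item \textnormal{(Finite Chain)} The invariant measures form a nonempty, finite, totally ordered set, and they have moments of all orders. Call the least one $\underline\nu$ and the greatest one $\overline\nu$.
\item \textnormal{(Global Attraction)} The interval $[\underline\nu,\overline\nu]$ attracts all of $\PP_2$. In particular, if there is only one invariant measure, it attracts $\PP_2$.
\item \textnormal{(One-Sided Attraction)} The measure $\underline\nu$ attracts $\{\mu:\mu\lest\underline\nu\}$, and $\overline\nu$ attracts $\{\mu:\mu\gest\overline\nu\}$.
\item \textnormal{(Connecting Orbits)} Any two consecutive invariant measures are joined by a monotone connecting orbit.
\end{enumerate}
\end{theorem}

\begin{definition}
The \emph{zero-crossing number} $Z(V')$ is the largest $N$ for which there are points $x_0<\dots<x_N$ with $V'(x_{i-1})V'(x_i)<0$ for $1\leq i\leq N$.
\end{definition}

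\begin{definition}
Equation \eqref{eq:mv} is \emph{locally dissipative at $a$ with radius $r>0$} if there are $\lambda\geq0$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:diss}
2zV'(a+z)+2\theta\big(z^2-r|z|\big)-\sigma^2(a+z)\geq\lambda(z^2-r^2)+\varepsilon\quad\text{for all }z\in\R.
\end{equation}
\end{definition}

\begin{remark}
Local dissipativity originates in Zhang \cite{Zhang}. The version in \cite[Definition 1.4]{QYZ} implies \eqref{eq:diss}. Indeed, it provides a function $g$ with
\[
2zV'(a+z)+2\theta z\big(z-\mean(\mu)\big)-\sigma^2(a+z)\geq g(z^2,\|\mu\|_2^2)\quad\text{for all }z\in\R,\ \mu\in\PP_2,
\]
where $G=g(\cdot,r^2)$ is convex and $\varepsilon=\inf_{s\geq r^2}G(s)>0$. Taking $\mu=\delta_{\pm r}$ shows that the left side of \eqref{eq:diss} is at least $G(z^2)$. If the right derivative of $G$ at $r^2$ is nonnegative, call it $\lambda$; then $G(s)\geq\lambda(s-r^2)+\varepsilon$. If it is negative, then $G\geq\varepsilon$ everywhere, and we take $\lambda=0$.
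\end{remark}

The second result therefore contains \cite[Theorem 1.4 and Corollary 1.5]{QYZ}.

\begin{theorem}\label{thm:local}
Let Assumption \ref{asp} hold, with $Z(V')=2n-1$. Suppose that \eqref{eq:mv} is locally dissipative at points $a_1<\dots<a_n$ with radii $r_1,\dots,r_n$, and that $r_k+r_{k+1}\leq a_{k+1}-a_k$ for $1\leq k<n$. Put $B_k=B(\delta_{a_k},r_k)$.
\begin{enumerate}
\item \textnormal{(Invariant Measures)} There are exactly $2n-1$ invariant measures $\nu_1\lst\dots\lst\nu_{2n-1}$. They have the form $\nu_j=\mu_{m_j}$ with $m_1<\dots<m_{2n-1}$.
\item \textnormal{(Invariant Balls)} The balls $B_k$ are pairwise disjoint, $P_t^*B_k\subset B_k$ for $t\geq0$, and $\nu_{2k-1}\in B_k$. No $\nu_{2k}$ lies in the closure of any of these balls.
\item \textnormal{(Connecting Orbits)} For $1\leq k<n$, a decreasing connecting orbit runs from $\nu_{2k}$ to $\nu_{2k-1}$, and an increasing one runs from $\nu_{2k}$ to $\nu_{2k+1}$.
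\item \textnormal{(Attracted Balls)} The measure $\nu_{2k-1}$ attracts $B_k$.
\item \textnormal{(Attracted Unbounded Sets)} The measure $\nu_1$ attracts $\{\mu:\mu\lest\rho\text{ for some }\rho\in B_1\}$, which contains $B(\delta_a,r_1)$ for all $a\leq a_1$. The measure $\nu_{2n-1}$ attracts $\{\mu:\mu\gest\rho\text{ for some }\rho\in B_n\}$, which contains $B(\delta_a,r_n)$ for all $a\geq a_n$.
\item \textnormal{(Attracted Arcs)} With $m_0=-\infty$ and $m_{2n}=\infty$, we have $P_t^*\mu_m\to\nu_{2k-1}$ for every $m\in(m_{2k-2},m_{2k})$.
\end{enumerate}
\end{theorem}

\section{Comparison in the Stochastic Order}\label{sec:comparison}

Assumption \ref{asp} is in force from now on. The reflection $x\mapsto-x$ preserves it and reverses the order. Every one-sided statement below thus has a mirror image, which we use without separate proof. Taking $y=0$ in Assumption \ref{asp} (iii) gives a constant $C$ with
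\begin{equation}\label{eq:confine}
xV'(x)\geq\tfrac\alpha2|x|^{2+\delta}-C.
\end{equation}

\subsection{Preliminaries}\label{sec:prelim}

We rely on the following known facts.

\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item For every square integrable initial value independent of $B$, each of \eqref{eq:mv} and \eqref{eq:frozen} has a unique strong solution, whose law depends only on the initial law. If the initial value is in $L^p$, $p\geq2$, so is the supremum of the modulus of the solution over any bounded time interval \cite[Theorem 2.1]{Wang}. In particular, $P_t^*$ is a semigroup on $\PP_2$ with continuous orbits.
\item If a regular recurrent diffusion on $\R$ has finite speed measure, then the normalized speed measure is invariant, and the law at time $t$ converges to it in total variation from every initial law \cite[Section V.54]{RW}.
\item Convergence in $\PP_2$ is weak convergence together with convergence of second moments \cite[Theorem 6.9]{Villani}. Hence $\{\rho:\|\rho\|_4\leq R\}$ is compact in $\PP_2$. Also, $\mu\lest\nu$ holds if and only if $\mu((x,\infty))\leq\nu((x,\infty))$ for all $x$, and if and only if $\mu,\nu$ have a coupling with $X\leq Y$. Hence the order is closed under weak convergence, and $\mean$ is increasing.
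\end{enumerate}

Set
\[
U_m(x)=2\int_0^x\frac{V'(y)+\theta(y-m)}{\sigma^2(y)}\dd y,\qquad S(x)=2\theta\int_0^x\frac{\dd y}{\sigma^2(y)},
\]
so that $U_m=U_0-mS$. The function $S$ is strictly increasing and Lipschitz. By \eqref{eq:confine}, $U_m(x)\geq c|x|^{2+\delta}-C'$ with $c>0$, locally uniformly in $m$. The diffusion \eqref{eq:frozen} has scale density $e^{U_m}$, so it is recurrent, and its speed measure is finite, with normalization
\begin{equation}\label{eq:mum}
\mu_m(\mathrm dx)\ \propto\ \sigma^{-2}(x)e^{-U_m(x)}\dd x\ \propto\ e^{mS(x)}\mu_0(\mathrm dx).
\end{equation}
Let $Q^m_t\mu$ be the law at time $t$ of \eqref{eq:frozen} started from $\mu$. By (F2),
\begin{equation}\label{eq:ergodic}
Q_t^m\mu_m=\mu_m,\qquad Q_t^m\mu\to\mu_m\ \text{ weakly as }t\to\infty,\text{ for every }\mu\in\PP_2.
\end{equation}

Each $\mu_m$ has all exponential moments. By \eqref{eq:mum} and dominated convergence, $m\mapsto\mu_m$ is continuous in $\PP_2$, and the \emph{self-consistency map} $\Phi(m)=\mean(\mu_m)$ is real analytic. Moreover $m\mapsto\mu_m$ is increasing. Indeed, $\dd\mu_{m'}/\dd\mu_m$ is an increasing function when $m<m'$, and two increasing functions of a real random variable have nonnegative covariance.

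Finally, \emph{the invariant measures of \eqref{eq:mv} are exactly the $\mu_m$ with $\Phi(m)=m$}. If $\Phi(m)=m$, the stationary solution of \eqref{eq:frozen} solves \eqref{eq:mv}. Conversely, a solution of \eqref{eq:mv} with constant law $\nu$ solves \eqref{eq:frozen} with $m=\mean(\nu)$, so $\nu=\mu_m$ by \eqref{eq:ergodic}.

\subsection{Comparison and moment estimates}

\begin{lemma}\label{lem:comparison}
Put $\gamma=L+\ell^2/2$, and let $\mu,\nu\in\PP_2$.
\begin{enumerate}
\item The map $P_t^*$ preserves $\lest$, and $\WW_2(P_t^*\mu,P_t^*\nu)\leq e^{\gamma t}\WW_2(\mu,\nu)$.
\item If $\mu\lest\nu$ and $\mean(P_t^*\mu)\leq m$ for all $t\geq0$, then $P_t^*\mu\lest Q_t^m\nu$ for all $t\geq0$.
\item The orbit $t\mapsto P_t^*\mu_m$ is decreasing if $\Phi(m)\leq m$, and increasing if $\Phi(m)\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{eq:mv}. Let $Y$ solve either \eqref{eq:mv} or \eqref{eq:frozen} with the same Brownian motion, and put $v_t=\bE Y_t$ or $v_t=m$ accordingly. Write $D_t=(X_t-Y_t)^+$. We claim that
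\begin{equation}\label{eq:gronwall}
\text{if }\ \bE X_t-v_t\leq\bE D_t\ \text{ for all }t\geq0,\quad\text{then }\ \bE D_t^2\leq e^{2\gamma t}\,\bE D_0^2.
\end{equation}
It\^o's formula applies to $z\mapsto(z^+)^2$, whose derivative is Lipschitz. With Assumption \ref{asp} (i) and (iv), it gives
\[
\dd D_t^2\leq\Big[2\gamma D_t^2+2\theta\big(D_t(\bE X_t-v_t)-D_t^2\big)\Big]\dd t+2D_t\big(\sigma(X_t)-\sigma(Y_t)\big)\dd B_t.
\]
The stochastic integral is a martingale, by (F1) and the boundedness of $\sigma$. The term multiplying $2\theta$ has expectation at most $(\bE D_t)^2-\bE D_t^2\leq0$. Gronwall's lemma proves \eqref{eq:gronwall}.

(i). If $Y$ solves \eqref{eq:mv}, then $\bE X_t-v_t=\bE(X_t-Y_t)\leq\bE D_t$. Starting from $X_0\leq Y_0$, we get $X_t\leq Y_t$. Starting from an optimal coupling, and adding \eqref{eq:gronwall} to the same bound with $X$ and $Y$ exchanged, we get the Lipschitz estimate.

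(ii). Let $Y$ solve \eqref{eq:frozen}, with $X_0\leq Y_0$. Here $\bE X_t-m\leq0$, so \eqref{eq:gronwall} applies.

(iii). Suppose that $\Phi(m)\leq m$. Let $Y$ be the stationary solution of \eqref{eq:frozen}, and let $X_0=Y_0$. Since $\bE Y_t=\Phi(m)\leq m$, we have $\bE X_t-m\leq\bE(X_t-Y_t)\leq\bE D_t$. Thus $P_t^*\mu_m\lest\mu_m$, and (i) gives $P_{s+t}^*\mu_m\lest P_s^*\mu_m$. The other case is the mirror image.
\end{proof}

\begin{lemma}\label{lem:moment}
There is $R>0$ such that $P_t^*\PP_2$ lies in the compact set $K=\{\rho:\|\rho\|_4\leq R\}$ for all $t\geq1$. There is also $\pi\in\PP_2$ with $\rho\lest\pi$ for all $\rho\in K$.
\end{lemma}

\begin{proof}
First let $X_0$ be bounded. By (F1) and Assumption \ref{asp} (ii), the function $y(t)=\bE X_t^4$ is $C^1$. It\^o's formula gives
\[
y'=\bE\big[-4X_t^3V'(X_t)+6X_t^2\sigma^2(X_t)\big]-4\theta\operatorname{Cov}(X_t^3,X_t)\leq C_1-\alpha y^{1+\delta/4},
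\]
with $C_1>0$ independent of $X_0$. Here we used \eqref{eq:confine}, Jensen's inequality, and the nonnegativity of the covariance. The function
\[
\bar y(t)=(C_1/\alpha)^{4/(4+\delta)}+(\alpha\delta t/4)^{-4/\delta}
\]
satisfies the opposite differential inequality, and $\bar y(0+)=\infty$. Hence $y(t)\leq\bar y(t)\leq\bar y(1)=:R^4$ for $t\geq1$. Compactly supported laws are dense in $\PP_2$, the map $P_t^*$ is continuous, and $K$ is closed, so the bound holds for every initial law. By Markov's inequality, we may take for $\pi$ the law with $\pi((x,\infty))=(R/x)^4$ for $x\geq R$.
\end{proof}

\section{Global Attraction and Connecting Orbits}\label{sec:global}

We now derive the scalar inequality announced in the introduction, construct the connecting orbits, and prove Theorem \ref{thm:global}.

\subsection{Upper and lower limits of the mean}

For a nonempty set $A\subset\PP_2$, define
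\[
p(A)=\liminf_{t\to\infty}\ \inf_{\mu\in A}\mean(P_t^*\mu),\qquad q(A)=\limsup_{t\to\infty}\ \sup_{\mu\in A}\mean(P_t^*\mu).
\]
Both numbers lie in $[-R,R]$ by Lemma \ref{lem:moment}.

\begin{proposition}\label{prop:key}
Let $p=p(A)$ and $q=q(A)$. Then $[\mu_p,\mu_q]$ attracts $A$, and
\begin{equation}\label{eq:key}
\Phi(p)\leq p\leq q\leq\Phi(q).
\end{equation}
\end{proposition}

\begin{proof}
Consider a sequence $P_{t_j}^*\rho_j$ with $\rho_j\in A$ and $t_j\to\infty$. By Lemma \ref{lem:moment}, it converges along a subsequence to some $\rho$. Given $m>q$, choose $s\geq1$ such that $\mean(P_t^*\mu)\leq m$ for all $t\geq s$ and $\mu\in A$. Since $P_s^*\rho_j\lest\pi$, Lemma \ref{lem:comparison} (ii) yields
\[
P_{t_j}^*\rho_j\lest Q^m_{t_j-s}\pi\quad\text{whenever }t_j\geq s.
\]
By \eqref{eq:ergodic}, $\rho\lest\mu_m$. Letting $m\downarrow q$ gives $\rho\lest\mu_q$, and the mirror argument gives $\mu_p\lest\rho$. As the sequence was arbitrary, $[\mu_p,\mu_q]$ attracts $A$.

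Now choose the sequence so that its means tend to $q$. Then $q=\mean(\rho)\leq\mean(\mu_q)=\Phi(q)$. Likewise $p\geq\Phi(p)$.
\end{proof}

\begin{corollary}\label{cor:basin}
Let $I$ be an interval containing $m_*$, on which $\Phi(m)>m$ for $m<m_*$ and $\Phi(m)<m$ for $m>m_*$. If $p(A)$ and $q(A)$ belong to $I$, then $\mu_{m_*}$ attracts $A$.
\end{corollary}

\begin{proof}
The inequalities \eqref{eq:key} force $m_*\leq p(A)\leq q(A)\leq m_*$.
\end{proof}

\subsection{Connecting orbits}

\begin{proposition}\label{prop:orbit}
Let $m_-<m_+$ be consecutive fixed points of $\Phi$. If $\Phi(m)>m$ between them, there is an increasing connecting orbit from $\mu_{m_-}$ to $\mu_{m_+}$. If $\Phi(m)<m$ between them, there is a decreasing one from $\mu_{m_+}$ to $\mu_{m_-}$.
\end{proposition}

\begin{proof}
We treat the first case. Along a monotone orbit, the integral of each bounded continuous increasing function is monotone, and these integrals determine a law. Since $K$ is compact, every monotone orbit converges as $t\to\infty$, and also as $t\to-\infty$ if it is defined on all of $\R$. The limits are invariant, by the continuity of $P_t^*$. If the orbit lies in $[\mu_{m_-},\mu_{m_+}]$, each limit must be one of the two endpoints.

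Fix $c\in(m_-,m_+)$, and choose $\xi_j\in(m_-,m_+)$ with $\xi_j\to m_-$ and $\Phi(\xi_j)<c$. By Lemma \ref{lem:comparison}, the orbit of $\mu_{\xi_j}$ is increasing and stays in $[\mu_{m_-},\mu_{m_+}]$. Its mean starts at $\Phi(\xi_j)>m_-$, so it converges to $\mu_{m_+}$. Hence its mean equals $c$ at some time $T_j$. We have $T_j\to\infty$, because
\[
0<c-m_-\leq\WW_2\big(P_{T_j}^*\mu_{\xi_j},\mu_{m_-}\big)\leq e^{\gamma T_j}\WW_2(\mu_{\xi_j},\mu_{m_-}).
\]
By the compactness of $K$ and a diagonal argument, we may assume that
\[
\rho_t=\lim_{j\to\infty}P^*_{T_j+t}\mu_{\xi_j}
\]
exists for each negative integer $t$. By continuity of the semigroup, it then exists for all $t\in\R$, and $P_s^*\rho_t=\rho_{t+s}$. This orbit is increasing, lies in $[\mu_{m_-},\mu_{m_+}]$, and has $\mean(\rho_0)=c$. Its limits at $-\infty$ and $+\infty$ are therefore $\mu_{m_-}$ and $\mu_{m_+}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

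\begin{proof}
(i). If $\Phi(m)\geq m$, then Lemmas \ref{lem:comparison} (iii) and \ref{lem:moment} give $m\leq\Phi(m)\leq\mean(P_1^*\mu_m)\leq R$. So $\Phi(m)<m$ for $m>R$, and likewise $\Phi(m)>m$ for $m<-R$. Being analytic, $\Phi$ has a finite nonempty set of fixed points. The corresponding laws $\mu_m$ are the invariant measures. They are totally ordered and have all moments, by Section \ref{sec:prelim}.

(ii). Let $\underline m$ and $\overline m$ be the least and greatest fixed points. Then $\Phi(m)>m$ for $m<\underline m$, and $\Phi(m)<m$ for $m>\overline m$. By \eqref{eq:key}, $\underline m\leq p(A)\leq q(A)\leq\overline m$ for every $A$. Apply Proposition \ref{prop:key} with $A=\PP_2$.

(iii). For $A=\{\mu:\mu\lest\underline\nu\}$, order preservation gives $q(A)\leq\underline m$. Apply Corollary \ref{cor:basin} with $I=(-\infty,\underline m]$. The statement for $\overline\nu$ is the mirror image.

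(iv). This is Proposition \ref{prop:orbit}.
\end{proof}

\section{Balls in the Basins of Attraction}\label{sec:local}

To apply Corollary \ref{cor:basin} to a ball, we need the sign of $\Phi(m)-m$ and a bound on the means of the solutions started in the ball. The next two lemmas supply both.

\subsection{Counting fixed points}

\begin{lemma}\label{lem:count}
If $N=Z(V')$ is finite, then $\Phi$ has at most $N$ fixed points.
\end{lemma}

\begin{proof}
The derivative of $e^{-U_m}$ has integral zero, which means that $\theta(m-\Phi(m))=\int V'\dd\mu_m$ (compare \cite{Alecio}). By \eqref{eq:mum}, the fixed points of $\Phi$ are the real zeros of
\[
F(m)=\int V'e^{mS}\dd\mu_0.
\]
Take points $x_0<\dots<x_N$ at which $V'$ alternates in sign. By the maximality of $N$, the function $V'$ changes sign exactly once in each $[x_{i-1},x_i]$, say at $c_i$, and nowhere else. Since $S$ is strictly increasing, $h=V'\prod_{i=1}^N(S-S(c_i))$ does not change sign. It is continuous and not identically zero, so
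\[
\prod_{i=1}^N\big(\partial_m-S(c_i)\big)F(m)=\int he^{mS}\dd\mu_0\neq0\quad\text{for all }m\in\R.
\]
By Rolle's theorem, an operator $\partial_m-s=e^{sm}\partial_me^{-sm}$ lowers the number of real zeros by at most one. Hence $F$ has at most $N$ real zeros.
\end{proof}

\subsection{Positively invariant balls}

\begin{lemma}\label{lem:ball}
Let \eqref{eq:mv} be locally dissipative at $a$ with radius $r$. Then $\mu_m\in B(\delta_a,r)$ whenever $|m-a|\leq r$, and $P_t^*B(\delta_a,r)\subset B(\delta_a,r)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{eq:mv} or \eqref{eq:frozen}, and put $u_t=\bE X_t$ or $u_t=m$ accordingly. The continuous function $y(t)=\bE(X_t-a)^2$ is the squared $\WW_2$-distance from the law of $X_t$ to $\delta_a$. With $z=X_t-a$, the drift of $(X_t-a)^2$ is
\[
-2zV'(a+z)-2\theta z^2+2\theta z(u_t-a)+\sigma^2(a+z).
\]
By \eqref{eq:diss}, this is at most $\lambda(r^2-z^2)-\varepsilon$ when $|u_t-a|\leq r$. Therefore
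\begin{equation}\label{eq:ball}
y(t)-y(s)\leq\int_s^t\big[\lambda(r^2-y(\tau))-\varepsilon\big]\dd\tau\quad\text{if }|u-a|\leq r\text{ on }[s,t].
\end{equation}

For the stationary solution of \eqref{eq:frozen} with $|m-a|\leq r$, the function $y$ is constant, and \eqref{eq:ball} forces $y<r^2$.

For a solution of \eqref{eq:mv} with $y(0)<r^2$, suppose that $y$ first reaches $r^2$ at time $t$. On $[0,t]$ we have $|u-a|\leq\sqrt y\leq r$. For $s<t$ close to $t$, the integrand in \eqref{eq:ball} is negative. This gives $y(t)<y(s)<r^2$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $J_k=[a_k-r_k,a_k+r_k]$. The mean of a law in $B_k$ lies in the interior of $J_k$. So, by Lemma \ref{lem:ball}, $\Phi(m)-m$ is positive at the left endpoint of $J_k$ and negative at the right endpoint. The intervals $J_k$ have disjoint interiors by hypothesis, and these signs show that they cannot share an endpoint.

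The intermediate value theorem gives a fixed point $m_{2k-1}$ inside each $J_k$, and a fixed point $m_{2k}$ strictly between $J_k$ and $J_{k+1}$. By Lemma \ref{lem:count} there are no others. With $m_0=-\infty$ and $m_{2n}=\infty$, it follows that
\begin{equation}\label{eq:sign}
\Phi(m)>m\ \text{ on }(m_{2k-2},m_{2k-1}),\qquad\Phi(m)<m\ \text{ on }(m_{2k-1},m_{2k}).
\end{equation}
Thus Corollary \ref{cor:basin} applies with $m_*=m_{2k-1}$ on the interval $I_k=(m_{2k-2},m_{2k})$, which contains $J_k$.

(i). The invariant measures are $\nu_j=\mu_{m_j}$. They increase with $j$ and have distinct means.

(ii). Lemma \ref{lem:ball} gives $P_t^*B_k\subset B_k$ and $\nu_{2k-1}\in B_k$. Laws in the closure of $B_k$ have their means in $J_k$. The remaining claims follow, since the $J_k$ are disjoint and contain no $m_j$ with $j$ even.

(iii). Combine \eqref{eq:sign} with Proposition \ref{prop:orbit}.

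(iv). By positive invariance, $p(B_k)$ and $q(B_k)$ lie in $J_k\subset I_k$. Apply Corollary \ref{cor:basin}.

(v). Let $A$ be the set of laws lying below some element of $B_1$. Order preservation and (ii) give $q(A)\leq a_1+r_1<m_2$, so Corollary \ref{cor:basin} applies on $I_1=(-\infty,m_2)$. If $a\leq a_1$, every law in $B(\delta_a,r_1)$ lies below its translate by $a_1-a$, which belongs to $B_1$. The statement for $\nu_{2n-1}$ is the mirror image.

(vi). If $m_{2k-2}<m\leq m_{2k-1}$, then \eqref{eq:sign} and Lemma \ref{lem:comparison} give $\mu_m\lest P_t^*\mu_m\lest\nu_{2k-1}$. The mean stays in $[m,m_{2k-1}]\subset I_k$, and Corollary \ref{cor:basin} applies. The case $m_{2k-1}\leq m<m_{2k}$ is the mirror image.
\end{proof}

Since $2(z^2-r|z|)=(|z|-r)^2+(z^2-r^2)$, condition \eqref{eq:diss} holds with $\lambda=\theta$ as soon as
\begin{equation}\label{eq:criterion}
\overline\sigma^2<\inf_{z\in\R}\Big\{2zV'(a+z)+\theta(|z|-r)^2\Big\}.
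\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:confine}, $V'$ is negative near $-\infty$ and positive near $+\infty$. It changes sign at each of its zeros. So their number is odd, $Z(V')=2n-1$, and $V'$ passes from negative to positive values at each $a_k$.

The continuous functions $h_k(z)=2zV'(a_k+z)$ tend to $+\infty$ as $|z|\to\infty$, so they have a common lower bound $-M\leq0$. By the choice of $r$, they are positive at $z=\pm r$. Pick $\eta>0$ such that $h_k(z)\geq2\eta$ for all $k$ whenever $\big||z|-r\big|\leq\eta$, and set
\[
\theta_0=\frac{M+2\eta}{\eta^2},\qquad\sigma_0=\sqrt\eta.
\]
For $\theta\geq\theta_0$ we have $h_k(z)+\theta(|z|-r)^2\geq2\eta$ for every $z$. Hence \eqref{eq:criterion} holds at each $a_k$ when $\overline\sigma\leq\sigma_0$. Since $2r<a_{k+1}-a_k$, Theorem \ref{thm:local} applies and gives (i)--(iv).
\end{proof}

\begin{remark}[Double well]
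Criterion \eqref{eq:criterion} also gives explicit parameters. Let $V'(x)=x^3-x$, $r=\frac{9-\sqrt{17}}8$ and $f(s)=2s^2(1-s)(2-s)$. Then $2zV'(\pm1+z)\geq f(|z|)$. Using $4r^2=9r-4$, one finds
\[
f(s)-f(r)=(s-r)^2\Big[2\big(s+r-\tfrac32\big)^2+3r-\tfrac92\Big].
\]
So Theorem \ref{thm:local} applies at $\pm1$ with radius $r$ when
\[
\theta\geq\tfrac92-3r=\frac{9+3\sqrt{17}}8,\qquad\overline\sigma^2<f(r)=\frac{51\sqrt{17}-107}{256}.
\]
This covers the range of \cite[Theorem 1.6]{QYZ}, where $\theta\geq\frac{27(9+\sqrt{17})}{128}$ is required.
\end{remark}

\end{document}
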